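# Sharp tails for the extinction time in stochastic models of self-organized criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extinction time $\tau$ of $dX\in\Delta\Psi(X)\,dt+X\,dW$ in every dimension, with infinite-dimensional noise of arbitrary size. For the Zhang-type model of Barbu, Da Prato and Röckner we prove $\mathbb P(\tau>t)\le C|x|_{-1}e^{-\delta\lambda_1t}$. For the Bak–Tang–Wiesenfeld model with Hölder noise we prove $\mathbb P(\tau>t)\le\exp(-(\frac18-o(1))\log^2t)$, and we determine exactly which nonnegative data become extinct. Both constants, $\delta\lambda_1$ and $\frac18$, are attained. In dimensions $d\ge6$, a merely continuous noise can prevent extinction.

## 1. Introduction and results

Let $\mathcal O\subset\mathbb R^d$, $d\ge1$, be a bounded smooth domain. Let $A=-\Delta$ with Dirichlet conditions, with eigenpairs $(\lambda_k,e_k)$, $e_1>0$, and Green operator $G=A^{-1}$. Write $|\cdot|_p$ for the norm of $L^p=L^p(\mathcal O)$ and $|\cdot|_{-1}$ for that of $H=H^{-1}(\mathcal O)$. We consider

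$$dX_t\in\Delta\Psi(X_t)\,dt+X_t\,dW_t,\qquad \Psi(X_t)\ni0\ \text{ on }\partial\mathcal O,\qquad X_0=x. \tag{1}$$

Here $W_t(\xi)=\sum_kf_k(\xi)\beta_k(t)$, where the $\beta_k$ are independent Brownian motions for a filtration satisfying the usual conditions. Throughout, $f=(f_k):\mathcal O\to\ell^2$ is measurable and, for some $K<\infty$,

$$q:=\sum_kf_k^2\le K,\qquad \sum_k|f_kz|_{-1}^2\le K|z|_{-1}^2\quad(z\in L^2). \tag{N}$$

The second condition is the usual one for well-posedness in $H$. By duality it says that $|\nabla\sum_kf_kv_k|_2^2\le K\sum_k|\nabla v_k|_2^2$ for $v_k\in H^1_0$. So every Lipschitz $f$ satisfies (N). The noises of [1], namely $f_k=\mu_ke_k$ with $\sum\mu_k^2\lambda_k^2<\infty$ and $d\le3$, satisfy (N) and are Hölder continuous.

We take $\Psi=\rho\operatorname{sign}+\psi$, with $\rho>0$ and $\operatorname{sign}0=[-1,1]$, in two cases.

* **(Z)** $\psi$ is Lipschitz, $\psi(0)=0$ and $\psi'\ge\delta>0$. This is the class treated in [1, Theorem 4.2]. It contains the Zhang model.
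* **(B)** $\psi=0$. This is the Bak–Tang–Wiesenfeld model.

The extinction time is $\tau=\inf\{t\ge0:X_t=0\}$. After a shift by the critical density, it is the time at which the system reaches the critical state.

### Previous results

Barbu, Da Prato and Röckner [1] treated (Z) for $d=1$ and finitely many noise modes. Their bound on $\mathbb P(\tau>t)$ does not tend to zero unless the noise vanishes. It gives extinction with positive probability for small data. This was extended to (B) and to infinitely many modes in [2]. Asymptotic extinction for $d\le3$ was proved in [3]. The strongest results I know are the following.

* For (Z), Röckner and Wang [12] proved in all dimensions that $\mathbb Ee^{b\tau}<\infty$ for $0<b<\min(1,2/d)(\delta\lambda_1-K/2)$. Here $K$ is the constant in the second part of (N), and the noise must be small: $K<2\delta\lambda_1$. They also treat special noises for which the quadratic variation of $|X|_{-1}^2$ is bounded below.
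* For (B), Gess [6] proved $\tau<\infty$ a.s. in all dimensions. He assumes finitely many $C^2$ modes, nonnegative data in $L^\infty$ or in a suitable $L^p$, and that $\int_{\mathcal O}e^{p(W_t-qt/2)}d\xi$ is a.s. bounded for large $t$, for every $p\ge1$. His theorem gives no tail or moment bound.

The recent papers [5, 8] give quantitative extinction results for equations with a coercive singular power nonlinearity, such as fast diffusion. They do not cover (Z) or (B).

### New results

**Theorem 1.** *Assume (Z).*

*(a) There is $C=C(\mathcal O,\rho,\delta,K)$ such that for all $x\in H$ and $t\ge1$,*
$$\mathbb P(\tau>t)\le C|x|_{-1}e^{-\delta\lambda_1t}.$$

*(b) If $\psi(r)=\delta r$, $W=\sqrt{2\delta\lambda_1}\,\beta_1$, $x\in L^2$ and $\int xe_1\ne0$, then $t^{-1}\log\mathbb P(\tau>t)\to-\delta\lambda_1$.*

**Theorem 2.** *Assume (B), and let $f:\overline{\mathcal O}\to\ell^2$ be Hölder continuous.*

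*(a) If $x\in L^1$ and $G|x|\in L^\infty$, there is $C$ such that for all large $t$,*
$$\mathbb P(\tau>t)\le\exp\Big(-\tfrac18\log^2t+C\log t\,\log\log t\Big).$$
*In particular, all moments of $\tau$ are finite.*

*(b) If $0\le x\in L^1\cap H$ and $Gx\notin L^\infty$, then $\tau=\infty$ a.s.*

*(c) For every $\mathcal O$ there are a one-mode noise $W=f\beta_1$ with $f\in C_c^\infty(\mathcal O)$ and a constant datum $x>0$ such that, for large $t$,*
$$\mathbb P(\tau>t)\ge\exp\Big(-\tfrac18\log^2t-C\log^{3/2}t\Big).$$

Part (a) covers every $x\in L^p$ with $p\ge1$ and $p>d/2$. Part (c) shows that exponential moments can fail even for smooth one-mode noise.

**Theorem 3.** *Assume (B).*

*(a) If $d\le2$ and $x\in L^2$, then (N) alone implies $\tau<\infty$ a.s.*

*(b) If $d\ge5$, there are a continuous $f:\overline{\mathcal O}\to\ell^2$ satisfying (N) and a constant datum $x>0$ with $\mathbb P(\tau=\infty)>0$. If $d\ge6$, then $W$ can in addition be taken a.s. continuous in $(t,\xi)$.*

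Theorem 1 removes the small-noise condition of [12] and gives the best rate valid for all noises. Theorem 2 removes the finite-mode and boundedness hypotheses of [6], gives the optimal class of nonnegative data, and gives the best leading-order tail valid for all Hölder noises. I do not know whether (N) alone suffices in case (B) when $d=3,4$.

The proof of Theorem 2 rests on an exact formula: at almost every point, the solution is a geometric Brownian motion killed at a stopping time. Its deterministic analogue comes from the obstacle formulation of Hele-Shaw flow; see Briani, Chambolle, Novaga and Orlandi [4]. Pointwise upper bounds in the stochastic case appear in [6]. The formula shows that survival forces an unlikely event in every logarithmic time window. We decouple these events by hypercontractivity, following the idea of the checkerboard estimates of Guerra, Rosen and Simon [7].

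## 2. Solutions

Let $x\in L^2(\Omega,\mathcal F_0;L^2)$. As in [1], a solution is a progressively measurable pair $X,\eta$, lying in $L^2(\Omega\times(0,T)\times\mathcal O)$ for all $T$, such that $X$ is continuous in $H$, $\eta\in\Psi(X)$ a.e., and

$$X_t=x-A\int_0^t\eta_s\,ds+\int_0^tX_s\,dW_s\quad\text{in }D(A)'. \tag{2}$$

Itô's formula [11, Theorem 4.2.5] gives, for $y_t=|X_t|_{-1}^2$,

$$dy\le\Big(-2\int\eta X\,d\xi+Ky\Big)dt+dM,\qquad d\langle M\rangle\le4Ky^2dt. \tag{3}$$

Apply the same formula to a difference of two solutions. Monotonicity, the Burkholder–Davis–Gundy (BDG) inequality and Gronwall's lemma give
$$\mathbb E\sup_{t\le T}|X^x_t-X^{x'}_t|_{-1}^2\le C_T\,\mathbb E|x-x'|_{-1}^2.$$
So solutions are unique. Existence is proved in Lemma 4, and for $x\in H$ the solution is defined, as usual, by continuous extension.

The process $e^{-Kt}y_t$ is a continuous nonnegative supermartingale. Hence $0$ is absorbing, and $\{\tau>t\}=\{X_t\ne0\}$ a.s. It follows that

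$$\mathbb P(\tau^x>t)\le\liminf_n\mathbb P(\tau^{x_n}>t)\quad\text{if }x_n\to x\text{ in }H. \tag{4}$$

**Lemma 4.** *For $x\in L^2(\Omega,\mathcal F_0;L^2)$ a solution exists, and $\mathbb E|X_t|_2^2\le e^{Kt}\mathbb E|x|_2^2$. Moreover:*

*(i) In case (Z), $X$ is continuous in $L^2$, and $e^{\delta\lambda_1t}m_t$ is a supermartingale, where $m_t=\int|X_t|e_1\,d\xi$.*

*(ii) In case (B), for $s<t$ we have $\{\pm X_t>0\}\subset\{\pm X_s>0\}$ up to null sets of $\Omega\times\mathcal O$.*

**Proof.** *Approximation.* For $0<\varepsilon\le1$ put
$$\Phi_\varepsilon(r)=\sqrt{r^2+\varepsilon^2}-\varepsilon,\qquad \Psi_\varepsilon(r)=\rho\Phi_\varepsilon'(r)+\psi(r)+\varepsilon r.$$
Since $\Psi_\varepsilon$ is increasing and bi-Lipschitz, the corresponding equation has a unique variational solution $X^\varepsilon$ [11, Theorem 4.2.4]. The $L^2$ energy estimate for its Galerkin approximations in the basis $(e_k)$ shows that $X^\varepsilon$ belongs to $\mathcal V:=L^2(\Omega\times(0,T);H^1_0)$.

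Let $\varphi\in C^2(\overline{\mathcal O})$, and let $\Phi\in C^2(\mathbb R)$ have bounded second derivative and $\Phi(0)=\Phi'(0)=0$. Put $\Theta(r)=\int_0^r\Phi'\Psi_\varepsilon'$. Itô's formula in $L^2$ (see [9]) gives

$$d\!\int\varphi\,\Phi(X^\varepsilon)=\int\Big[-\varphi\,(\Phi''\Psi_\varepsilon')(X^\varepsilon)|\nabla X^\varepsilon|^2+\Theta(X^\varepsilon)\Delta\varphi+\tfrac12\varphi q\,\Phi''(X^\varepsilon)(X^\varepsilon)^2\Big]d\xi\,dt+dN \tag{5}$$

with $N$ a martingale. By approximation, the inequality obtained by dropping the gradient term also holds for $\Phi=(r^\pm)^2$ and $\varphi\ge0$.

Take $\varphi=1$. The choice $\Phi=r^2$ gives $\mathbb E|X^\varepsilon_t|_2^2\le e^{Kt}\mathbb E|x|_2^2$ and a uniform bound on $\mathbb E\iint\Psi_\varepsilon'(X^\varepsilon)|\nabla X^\varepsilon|^2$. The choice $\Phi=\Phi_\varepsilon$, for which $r^2\Phi_\varepsilon''\le\varepsilon$, gives a uniform bound on $\mathbb E\iint|\nabla\Phi_\varepsilon'(X^\varepsilon)|^2$. Therefore $\Psi_\varepsilon(X^\varepsilon)$ is bounded in $\mathcal V$. In case (Z), so is $X^\varepsilon$.

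*Passage to the limit.* Since $|\Phi_\varepsilon'|\le1$ and $r\Phi_\varepsilon'(r)\ge|r|-\varepsilon$,

$$(\Psi_\varepsilon(a)-\Psi_{\varepsilon'}(b))(a-b)\ge-(\varepsilon+\varepsilon')(\rho+|ab|). \tag{6}$$

This also holds for $\varepsilon'=0$, with any element of $\Psi(b)$ in place of $\Psi_{\varepsilon'}(b)$. By (6), Itô's formula in $H$, BDG and Gronwall, $X^\varepsilon$ converges to some $X$ in $L^2(\Omega;C([0,T];H))$. For each $t$, $X^\varepsilon_t\rightharpoonup X_t$ in $L^2(\Omega\times\mathcal O)$.

Along a subsequence, $\Psi_\varepsilon(X^\varepsilon)\rightharpoonup\eta$ in $\mathcal V$. So (2) holds, and $\mathbb E\iint\Psi_\varepsilon(X^\varepsilon)X^\varepsilon\to\mathbb E\iint\eta X$. By (6) with $\varepsilon'=0$, we get $\mathbb E\iint(\eta-\zeta)(X-Y)\ge0$ for all square-integrable $Y$ and $\zeta\in\Psi(Y)$. Maximal monotonicity gives $\eta\in\Psi(X)$.

*Proof of (i).* Since $X,\eta\in\mathcal V$, continuity in $L^2$ follows from [11, Theorem 4.2.5] for the triple $H_0^1\subset L^2\subset H$. In (5) take $\varphi=e_1$ and $\Phi=\Phi_\kappa$, and let $\kappa\downarrow0$. Then $\Theta(r)\uparrow|\Psi_\varepsilon(r)|\ge\delta|r|$, and the Itô correction vanishes. So for $F\in\mathcal F_0$,
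$$\mathbb E\Big[1_F\int|X^\varepsilon_t|e_1\Big]\le e^{-\delta\lambda_1t}\,\mathbb E[1_Fm_0].$$
This passes to $X$ by weak lower semicontinuity. By uniqueness we may restart the equation at any time $s$, which proves (i).

*Proof of (ii).* Take $\Phi=(r^\pm)^2$ and $0\le\varphi\in C_c^\infty(\mathcal O)$. Then $|\Theta(r)|\le2\rho\varepsilon+\varepsilon r^2$. Apply Gronwall's lemma, let $\varepsilon\to0$, and restart at time $s$. We obtain
$$\mathbb E\Big[1_F\int\varphi(X_t^\pm)^2\Big]\le e^{K(t-s)}\,\mathbb E\Big[1_F\int\varphi(X_s^\pm)^2\Big],\qquad F\in\mathcal F_s.$$
Thus the conditional expectation of $(X_t^\pm)^2$ given $\mathcal F_s\otimes\mathcal B(\mathcal O)$ is at most $e^{K(t-s)}(X_s^\pm)^2$. This proves (ii). ∎

## 3. Proof of Theorem 1

By (4) we may assume $x\in L^2$.

Elliptic regularity and Hopf's lemma give $|e_k|\le C\lambda_k^Ne_1$ for some $N$. Split the sum $|z|_{-1}^2=\sum_k\lambda_k^{-1}(\int ze_k)^2$ at $\lambda_k=1/s$ and use Weyl's bound on the number of eigenvalues. For some integer $n\ge1$ this gives

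$$|z|_{-1}^2\le s|z|_2^2+Cs^{-n}\Big(\int|z|e_1\Big)^2,\qquad s>0. \tag{7}$$

Put $\gamma=1/(n+2)$. Optimizing (7) in $s$ gives
$$\int\eta X\ge\rho|X|_1+\delta|X|_2^2\ge c\,y^{1-\gamma}.$$

**Step 1: $\mathbb P(\tau>t+1\mid\mathcal F_t)\le Cy_t$.** As in [1, 12], apply Itô's formula to a fractional power $(y+\kappa)^\gamma$, $\kappa>0$. By (3),
$$2c\gamma\int_t^{t+1}\Big(\frac{y_s}{y_s+\kappa}\Big)^{1-\gamma}ds\le(y_t+\kappa)^\gamma+K\int_t^{t+1}y_s^\gamma\,ds+|N_{t+1}-N_t|,$$
where $d\langle N\rangle\le4Ky^{2\gamma}ds$. Raise this to the power $1/\gamma\ge2$ and condition on $\mathcal F_t$. For $s\in[t,t+1]$ we have $\mathbb E[y_s\mid\mathcal F_t]\le e^Ky_t$. So BDG and Jensen's inequality bound the right side by $C(y_t+\kappa)$. On $\{\tau>t+1\}$, the integral on the left tends to $1$ as $\kappa\to0$. This proves Step 1.

**Step 2: $\mathbb E[y_{t+1}\wedge1]\le C\,\mathbb Em_t$.** By (3) and (7), for $s\in(t,t+1]$ the drift of $(s-t)^{n+1}y_s$ is at most
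$$(s-t)^n\big[(n+1+K)y_s-2\delta(s-t)|X_s|_2^2\big]\le Cm_s^2.$$
Let $\sigma=\inf\{s\ge t:m_s\ge1\}\wedge(t+1)$. Before $\sigma$ we have $m_s^2\le m_s$. By Lemma 4(i),
$$\mathbb E[y_{t+1};\,\sigma=t+1]\le C\,\mathbb E\int_t^\sigma m_s\,ds\le C\,\mathbb Em_t,\qquad \mathbb P(\sigma<t+1)\le\mathbb Em_t.$$
Adding these proves Step 2.

**Step 3.** By (3), $2\delta\,\mathbb E\int_0^1|X_s|_2^2ds\le e^K|x|_{-1}^2$. Hence $\mathbb Em_1\le\int_0^1\mathbb Em_s\,ds\le C|x|_{-1}$. For $t\ge1$, Steps 1 and 2 and Lemma 4(i) give
$$\mathbb P(\tau>t+2)\le C\,\mathbb E[y_{t+1}\wedge1]\le C\,\mathbb Em_t\le C|x|_{-1}e^{-\delta\lambda_1t}.$$
For times in $[1,3]$, Step 1 gives $\mathbb P(\tau>1)\le1\wedge C|x|_{-1}^2\le C'|x|_{-1}$. This proves (a).

**Proof of (b).** Put $a=\sqrt{2\delta\lambda_1}$ and $v_t=\int X_te_1$. Then
$$dv=(-\delta\lambda_1v+g_t)\,dt+av\,d\beta_1,\qquad |g_t|\le\rho\lambda_1|e_1|_1.$$
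By variation of constants, $v_t\ne0$ whenever $\int_0^te^{-a(\beta_1(s)-as)}ds<c_0$, where $c_0=|v_0|/(\rho\lambda_1|e_1|_1)$.

Fix $\varepsilon>0$ and a Brownian motion $B$. The event $F=\{\int_0^\infty e^{-a(B_s+\varepsilon s)}ds<c_0\}$ has positive probability. Indeed, the integral is a.s. finite, and $B$ can rise as quickly as we like on an initial interval. The Cameron–Martin formula with drift $a+\varepsilon$ gives
$$\mathbb P(\tau>t)\ge e^{-(a+\varepsilon)^2t/2-(a+\varepsilon)\varepsilon t}\;\mathbb P\big(F\cap\{B_t\le\varepsilon t\}\big).$$
The last probability tends to $\mathbb P(F)>0$. Let $t\to\infty$, then $\varepsilon\to0$, and combine with (a). ∎

## 4. An exact formula in case (B)

From now on we assume (B). For $x\in L^2$ put
$$\mathcal E_t(\xi)=e^{W_t(\xi)-tq(\xi)/2},\qquad S_t=\{\xi:X_t(\xi)\ne0\},\qquad u_t=\int_0^t\eta_s\,ds.$$
We use jointly measurable adapted versions. Inclusions of sets are understood up to null sets.

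**Proposition 5.** *Let $x\in L^2$. There is a measurable family of stopping times $\theta(\xi)$ such that, for each $t$, we have $\{\theta>t\}\subset S_t\subset\{\theta\ge t\}$ and, a.e. on $\Omega\times\mathcal O$,*
$$X_t=x\,\mathcal E_t1_{S_t},\qquad Au_t=x\,\mathcal E_\theta1_{\mathcal O\setminus S_t},\qquad u_t=\rho t\operatorname{sign}x\ \text{ on }S_t.$$

**Proof.** Let $\theta(\xi)=\inf\{t\in\mathbb Q_+:X_t(\xi)=0\}$. The inclusions follow from Lemma 4(ii). By that lemma and Fubini's theorem, at a.e. point of $\{\pm X_t>0\}$ we have $\pm x>0$ and $\pm X_s>0$ for a.e. $s<t$. Hence $u_t=\rho t\operatorname{sign}x$ on $S_t$.

Put $Z_t=x+\int_0^tX_s\,dW_s$, an $L^2$-valued martingale. By the stochastic Fubini theorem it has a version such that, for a.e. $\xi$, $Z_t(\xi)$ is given by the corresponding scalar Itô integral. By (2), $Au_t=Z_t-X_t\in L^2$, so $u_t\in H^2(\mathcal O)$.

The second derivatives of an $H^2$ function vanish a.e. on each of its level sets. Therefore $Au_t=0$ on $S_t$, which means $X_t=Z_t1_{S_t}$. Thus $X_t=Z_t1_{\{t\le\theta\}}$ for a.e. $(t,\omega,\xi)$. For a.e. $\xi$ it follows that
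$$Z_t(\xi)=x(\xi)+\int_0^{t\wedge\theta(\xi)}Z_s(\xi)\,dW_s(\xi).$$
The solution of this scalar equation is $Z_t=x\mathcal E_{t\wedge\theta}$. This gives both remaining formulas. ∎

For $0\le a<b$ we have $\theta\in[a,b]$ on $S_a\setminus S_b$, and

$$u_b-u_a=G\big(x\,\mathcal E_\theta1_{S_a\setminus S_b}\big). \tag{8}$$

Since $|u_b-u_a|=\rho(b-a)$ on $S_b$, we obtain a necessary condition for survival:

$$\rho(b-a)\le G\big(|x|\mathcal E_\theta1_{S_a\setminus S_b}\big)\le G\Big(|x|\sup_{a\le s\le b}\mathcal E_s\Big)\quad\text{a.e. on }S_b. \tag{9}$$

The last expression depends only on the datum and on the values of the noise during $[a,b]$.

**Proof of Theorem 2(b).** By Kolmogorov's criterion, $W$ has a jointly continuous version. So $\mu_t:=\min_{[0,t]\times\overline{\mathcal O}}\mathcal E>0$. Let $X^n$ be the solution with datum $x_n=x\wedge n$. Since $\int xGx<\infty$, dominated convergence gives $x_n\to x$ in $H$. Proposition 5 gives
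$$GX^n_t=G(x_n\mathcal E_{t\wedge\theta_n})-u^n_t\ge\mu_t\,Gx_n-\rho t.$$
In the limit, $GX_t\ge\mu_tGx-\rho t$. Since $Gx$ is unbounded, $X_t\ne0$ a.s., for every $t$. ∎

**Proof of Theorem 3(a).** For $d\le2$ the Green kernel is at most $C(1+\log^+|\xi-\xi'|^{-1})$. Splitting at distance $e^{-R}$ gives
$$|Gg|_\infty\le CR\big(|g|_1+e^{-R/2}|g|_2\big),\qquad R\ge1.$$
Let $b=2^n$ and $g_n=|x|\mathcal E_\theta1_{S_{b/2}\setminus S_b}$. By optional stopping, $\sum_n\mathbb E|g_n|_1\le|x|_1$ and $\mathbb E|g_n|_2^2\le e^{Kb}|x|_2^2$. Use (9) with $a=b/2$, and take $R=(K+2)b$. We get
$$\mathbb P(\tau>2^n)\le C\big(\mathbb E|g_n|_1+e^{-2^n}|x|_2\big)\longrightarrow0.\qquad∎$$

## 5. Proof of Theorem 2(a)

We use Nelson's hypercontractivity theorem [10] in the following form. Let $(U_k,U_k')$, $k\ge1$, be independent Gaussian pairs with standard marginals and correlation $\varrho$. If $1<p<p'$ and $\varrho^2\le(p-1)/(p'-1)$, then
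$$\|\mathbb E[g(U')\mid U]\|_{p'}\le\|g(U')\|_p.$$
Write $\beta=(\beta_k)_{k\ge1}$.

**Lemma 6.** *Let $0<a_1<b_1<\dots<a_n<b_n$ with $a_{j+1}=e^hb_j$, $h>0$. If $E_j\in\sigma(\beta(s):a_j\le s\le b_j)$ for each $j$, then*
$$\mathbb P\Big(\bigcap_jE_j\Big)\le\prod_j\mathbb P(E_j)^{\tanh(h/4)}.$$

**Proof.** Put $\varrho=e^{-h/2}$, $p=1+\varrho$ and $p'=1+1/\varrho$. Then $(p-1)/(p'-1)=\varrho^2$, and $\kappa:=1/p-1/p'$ equals $\tanh(h/4)$.

Let $g_j=\mathbb P(E_j\cap\dots\cap E_n\mid\beta(a_j))$ and $g_{n+1}=1$. By the Markov property,
$$g_j=\mathbb E\big[1_{E_j}\,\mathbb E[g_{j+1}\mid\beta(b_j)]\;\big|\;\beta(a_j)\big].$$
Corresponding coordinates of $\beta(b_j)$ and $\beta(a_{j+1})$ have correlation $\varrho$. The inequalities of Hölder and Nelson give
$$\|g_j\|_p\le\mathbb P(E_j)^\kappa\,\|\mathbb E[g_{j+1}\mid\beta(b_j)]\|_{p'}\le\mathbb P(E_j)^\kappa\|g_{j+1}\|_p.$$
Iterate, and use $\mathbb Eg_1\le\|g_1\|_p$. ∎

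Put $\Lambda=|G|x||_\infty$. The truncations $x_n=(-n)\vee x\wedge n$ satisfy $G|x_n|\le\Lambda$ and $|x-x_n|_{-1}^2\le\Lambda|x-x_n|_1\to0$. All constants below depend on $x$ only through $\Lambda$. So by (4) we may assume $x\in L^2$.

Fix a large $T$ and put $\ell=\log T$.

**Step 1: a regularity event.** Let $\alpha\le1$ be a Hölder exponent of $f$, and put $\gamma=\alpha/3$. By the theorems of Kolmogorov and Fernique, $\sup_{s\le1}[W_s]_{C^\gamma}$ has Gaussian tails. By Brownian scaling,
$$\mathbb P\Big(\sup_{s\le T}[W_s]_{C^\gamma}>T\Big)\le Ce^{-cT}.$$

Put $r=T^{-1/\gamma}$. Cover $\mathcal O$ by balls $B(z,r)$ with centres in a set $\mathcal Z\subset\mathcal O$, $\#\mathcal Z\le Cr^{-d}$. Let $\Omega_T$ be the event that
$$\sup_{s\le T}[W_s]_{C^\gamma}\le T\qquad\text{and}\qquad\sup_{s\le T}\mathcal E_s(z)\le e^{\ell^2}\ \text{ for all }z\in\mathcal Z.$$
For each fixed $\xi$, the martingale maximal inequality gives

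$$\mathbb P\Big(\sup_s\mathcal E_s(\xi)>v\Big)\le1/v. \tag{10}$$

Hence $\mathbb P(\Omega_T^c)\le e^{-\ell^2+C\ell}$.

On $\Omega_T$ we have $\mathcal E_s(\xi)\le C_0\mathcal E_s(\xi')$ whenever $s\le T$ and $|\xi-\xi'|\le2r$, with $C_0$ independent of $T$. In particular $\mathcal E\le R:=C_0e^{\ell^2}$ on $[0,T]\times\mathcal O$.

**Step 2: one time window.** For $[a,b]\subset[0,T]$ put $Y(\xi)=R\wedge\sup_{a\le s\le b}\mathcal E_s(\xi)$. By (10), $\mathbb EY(\xi)\le1+\log R\le C\ell^2$.

Extend Green potentials by zero outside $\mathcal O$. For $z\in\mathcal Z$ define
$$F_z^{a,b}=C_0\Lambda\,Y(z)+\frac1{|B(z,r)|}\int_{B(z,2r)}G(|x|Y)\,d\xi.$$
This variable depends only on $\beta|_{[a,b]}$, and $\mathbb EF_z^{a,b}\le C\ell^2$. We claim that on $\Omega_T$,

$$G\Big(|x|\sup_{a\le s\le b}\mathcal E_s\Big)=G(|x|Y)\le F_z^{a,b}\quad\text{in }B(z,r)\cap\mathcal O. \tag{11}$$

The part of $|x|Y$ inside $B(z,2r)$ has potential at most $C_0\Lambda Y(z)$. For $\xi'\notin B(z,2r)$, the zero extension of the kernel $G(\cdot,\xi')$ is subharmonic in $B(z,2r)$, because there it is continuous, nonnegative, and harmonic where positive. So for $\xi\in B(z,r)$ the mean value inequality on $B(\xi,r)$ gives
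$$G(\xi,\xi')\le\frac1{|B(z,r)|}\int_{B(z,2r)}G(\cdot,\xi').$$
Integrating against $|x|Y$ proves (11).

**Step 3: many windows.** Set
$$h=\ell^{-1},\qquad \sigma=\ell^{-1}+\ell^{-2},\qquad n=\lfloor\ell/\sigma\rfloor,\qquad b_j=e^{j\sigma},\qquad a_j=e^{-1/\ell^2}b_j\quad(1\le j\le n).$$
Then $a_{j+1}=e^hb_j$, $b_n\le T$ and $b_j-a_j\ge b_j/(2\ell^2)$. Let
$$E_{z,j}=\{F_z^{a_j,b_j}\ge\rho(b_j-a_j)\}.$$
Markov's inequality gives $\mathbb P(E_{z,j})\le C\ell^4e^{-j\sigma}$.

If $\tau>T$, then $S_T$ meets some ball $B(z,r)$ in a set of positive measure. Since $S_T\subset S_{b_j}$ for all $j$, (9) and (11) give
$$\{\tau>T\}\cap\Omega_T\subset\bigcup_{z\in\mathcal Z}\bigcap_{j=1}^nE_{z,j}.$$
By Lemma 6,
$$\log\mathbb P\Big(\bigcap_jE_{z,j}\Big)\le\frac{\tanh(h/4)}{\sigma}\Big(-\frac{(n\sigma)^2}2+n\sigma\log(C\ell^4)\Big).$$
Now $\frac14-C/\ell\le\tanh(h/4)/\sigma\le\frac14$ and $\ell-\sigma\le n\sigma\le\ell$. So the right side is at most $-\ell^2/8+\ell\log\ell+C\ell$.

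Finally, sum over the at most $e^{C\ell}$ points $z$ and add $\mathbb P(\Omega_T^c)$. ∎

## 6. Survival

Both remaining results use the fact that enough mass on an annulus protects everything inside it.

**Lemma 7.** *Let $0\le x\in L^2$, $0\le a<b$, $0<r'<r$ and $B(z,r)\subset\mathcal O$. Almost surely, if $B(z,r)\subset S_a$ and*
$$x\,\mathcal E_s\ge\frac{2d\rho(b-a)}{(r-r')^2}\quad\text{on }B(z,r)\setminus B(z,r')\text{ for all }s\in[a,b],$$
*then $B(z,r')\subset S_b$.*

**Proof.** Let $v=\rho(b-a)-(u_b-u_a)$. By (8) and $\eta\le\rho$, we have $0\le v\le\rho(b-a)$. Also $v=0$ on $S_b$, and $\Delta v=x\mathcal E_\theta1_{S_a\setminus S_b}$. Put
$$w(\xi)=\rho(b-a)\Big(\frac{(|\xi-z|-r')^+}{r-r'}\Big)^2.$$
Then $\Delta w=0$ in $B(z,r')$, and $\Delta w\le2d\rho(b-a)/(r-r')^2$ in the annulus.

The set $\{v>w\}\cap B(z,r)$ lies in $S_a\setminus S_b$, so $\Delta v\ge\Delta w$ there. Moreover $(v-w)^+\in H^1_0(B(z,r))$. Testing $\Delta(v-w)$ with this function gives $v\le w$ in $B(z,r)$.

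Thus $v=0$, and hence $\Delta v=0$, in $B(z,r')$. Since $x\mathcal E_\theta>0$ on $S_a\setminus S_b$, the claim follows. ∎

### Proof of Theorem 2(c)

Assume $0\in\mathcal O$. For large $u$ put
$$L(u)=u+6\log u,\qquad \phi(u)=\sqrt{2L(u)}\,e^{-u/2}.$$
Choose $0\le f\in C_c^\infty(\mathcal O)$ with $f(0)=0$ and $f(\xi)=\phi(1/|\xi|)$ near $0$. This is possible because all derivatives of $\phi(1/|\xi|)$ tend to zero at the origin. Put $t_j=e^{\sqrt j}$ and $r_j=j^{-1/2}$.

Suppose that $s=e^u\in[t_j,t_{j+1}]$, that $r_{j+1}\le|\xi|\le r_j$, and that

$$\beta_1(s)\ge\sqrt{2sL(\log s)}=s\phi(u). \tag{12}$$

Both $u$ and $1/|\xi|$ lie in $[\sqrt j,\sqrt{j+1}]$, and $(\log\phi)'$ is bounded. So $f(\xi)/\phi(u)=1+O(j^{-1/2})$. For large $j$ it follows that
$$\log\mathcal E_s(\xi)\ge L(u)\Big(1-\big(1-f(\xi)/\phi(u)\big)^2\Big)\ge L(\sqrt j)-1.$$
That is, $\mathcal E_s(\xi)\ge t_jj^3/e$. On the other hand,
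$$\frac{t_{j+1}-t_j}{(r_j-r_{j+1})^2}=O(t_jj^{5/2}).$$
Fix $j_0$ large, with $B(0,2r_{j_0})\subset\mathcal O$. By Lemma 7, if $x\ge1$, $j\ge j_0$ and (12) holds on $[t_j,t_{j+1}]$, then $B(0,r_j)\subset S_{t_j}$ implies $B(0,r_{j+1})\subset S_{t_{j+1}}$.

Write $t_*=t_{j_0}$. If $\beta_1\ge-\sqrt{t_*}$ on $[0,t_*]$, then $\mathcal E$ is bounded below on $[0,t_*]\times\mathcal O$ by a positive deterministic constant. Choose the constant $x\ge1$ so large that Lemma 7 then gives $B(0,r_{j_0})\subset S_{t_*}$.

Let $k(u)=1+\sqrt{2L(u)}$. Define $h(s)=\sqrt s\,k(\log s)$ for $s\ge t_*$, and let $h$ be linear on $[0,t_*]$ with $h(0)=0$. For $T=t_j$, let $\Gamma_T$ be the set of paths $\omega$ with $|\omega(s)|\le\sqrt{s\vee t_*}$ for all $s\le T$. By the preceding two paragraphs, $\beta_1-h\in\Gamma_T$ implies $\tau>T$.

Since $\Gamma_T$ is symmetric, the Cameron–Martin formula and Jensen's inequality give
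$$\mathbb P(\tau>T)\ge\mathbb P(\beta_1\in\Gamma_T)\exp\Big(-\frac12\int_0^Th'(s)^2ds\Big).$$
Given $|\beta_1(s)|\le\sqrt s/2$, the conditional probability that $|\beta_1|\le\sqrt s$ on $[s,2s]$ and $|\beta_1(2s)|\le\sqrt s/2$ is bounded below by a universal positive constant. Iterating over dyadic intervals gives $\mathbb P(\beta_1\in\Gamma_T)\ge T^{-C}$. Finally,
$$\frac12\int_0^Th'(s)^2ds=C+\frac12\int_{\log t_*}^{\log T}\Big(\frac{k(u)}2+k'(u)\Big)^2du=\frac18\log^2T+O(\log^{3/2}T).$$
This proves the bound for $T=t_j$. It extends to all large $T$ by monotonicity, since $\log t_{j+1}-\log t_j\le1$. ∎

### Proof of Theorem 3(b)

We place independent noises on a tree of nested annuli. Take $(\mu,\nu)=(3,4)$ if $d=5$, and $(\mu,\nu)=(12/5,6)$ if $d\ge6$. Then

$$\mu<\nu,\qquad d(1-1/\mu)>1+\sqrt\nu,\qquad\text{and }\ \mu^2<\nu\ \text{ if }d\ge6. \tag{13}$$

Put
$$a=4/\sqrt\nu,\qquad L_j=\mu^j,\qquad r_j=e^{-L_j},\qquad t_j=\nu^j,\qquad \sigma_j^2=aL_j/t_j.$$

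**The noise.** The tree has levels $j\ge j_0$, with $j_0$ large. Each vertex $w$ has a centre $z_w$. The centre $z$ of the root satisfies $B(z,5r_{j_0})\subset\mathcal O$. A vertex $w$ of level $j-1$ has
$$n_j\ge c_d(r_{j-1}/r_j)^d=c_d\,e^{d(1-1/\mu)L_j}$$
children $w'$, chosen so that the balls $B(z_{w'},4r_j)$ are disjoint and contained in $B(z_w,r_{j-1})$.

Fix $\chi\in C_c^\infty(\{1<|\xi|<4\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{2\le|\xi|\le3\}$. To each vertex $w$ of level $j$ attach an independent Brownian motion $\beta_w$ and the function
$$f_w(\xi)=\sigma_j\,\chi\big((\xi-z_w)/r_j\big).$$
These functions have pairwise disjoint supports. Since $\sum_j\sigma_j<\infty$, the map $f=(f_w)$ is bounded and continuous into $\ell^2$.

The norms $|f_w|_\infty+|\nabla f_w|_d$ are uniformly bounded, by scaling. Disjointness and the Hölder and Sobolev inequalities give
$$\Big|\nabla\sum_wf_wv_w\Big|_2^2=\sum_w|\nabla(f_wv_w)|_2^2\le C\sum_w|\nabla v_w|_2^2,\qquad v_w\in H^1_0.$$
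So (N) holds.

Level $j$ has at most $Ce^{dL_j}$ vertices. The expected supremum on $[0,T]\times\mathcal O$ of the absolute value of its contribution to $W$ is therefore at most
$$C_T\,\sigma_j\sqrt{L_j}=C_T'(\mu^2/\nu)^{j/2}.$$
For $d\ge6$ this is summable, so $W$ is a.s. jointly continuous.

**Good vertices.** Fix a small $\varepsilon>0$. Call a vertex $w$ of level $j$ *good* if
$$\sigma_j\beta_w(s)-\tfrac12\sigma_j^2s>(2+\varepsilon)L_j\quad\text{for all }s\in[t_j,t_{j+1}].$$
These events are independent. By scaling, their probability $p_j>0$ is the probability that a Brownian motion $B$ satisfies $\sqrt{a/L_j}\,B(v)>2+\varepsilon+av/2$ for all $v\in[1,\nu]$.

Apply the lower bound in Schilder's theorem to the path that is linear on $[0,1]$ and equals $2+2\varepsilon+av/2$ on $[1,\nu]$. This gives
$$\liminf_j\frac{\log p_j}{L_j}\ge-\frac{(2+2\varepsilon+a/2)^2+(\nu-1)a^2/4}{2a}=-(1+\sqrt\nu)-O(\varepsilon).$$
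By (13), for small $\varepsilon$ there is $c>0$ with $n_jp_j\ge e^{cL_j}$ for all large $j$. Choosing one good child at each step, we find an infinite ray of good vertices from the root with probability at least
$$p_{j_0}\prod_{j>j_0}\big(1-e^{-n_jp_j}\big)>0.$$

**Survival along a good ray.** Take $j_0$ so large that $e^{\varepsilon L_j}\ge2d\rho\,t_{j+1}$ for all $j\ge j_0$. Let $x$ be the constant $\max(1,2d\rho\,t_{j_0}r_{j_0}^{-2})$. The noise vanishes on $B(z,5r_{j_0})\setminus B(z,4r_{j_0})$, so Lemma 7 gives $B(z,4r_{j_0})\subset S_{t_{j_0}}$.

Suppose that $w$ is a good vertex of level $j$ and $B(z_w,3r_j)\subset S_{t_j}$. For $2r_j\le|\xi-z_w|\le3r_j$ and $s\in[t_j,t_{j+1}]$,
$$x\,\mathcal E_s(\xi)\ge e^{(2+\varepsilon)L_j}\ge2d\rho\,t_{j+1}r_j^{-2}.$$
Lemma 7 gives $B(z_w,2r_j)\subset S_{t_{j+1}}$. This ball contains $B(z_{w'},3r_{j+1})$ for every child $w'$ of $w$.

By induction along a good ray, $X_{t_j}\ne0$ for all $j$. Hence $\mathbb P(\tau=\infty)>0$. ∎
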